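\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\TL}{\mathcal{TL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loops}{\operatorname{loop}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\da}{\dagger}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\pair}[4]{%
\foreach \i in {1,...,6} {\fill (\i,0) circle (.13);}
\foreach \a/\b in {#1} {\draw (\a,0) to[out=90,in=90,looseness=1.4] (\b,0);}
\foreach \a in {#2} {\draw (\a,0)--(\a,1.6);}
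\foreach \a/\b in {#3} {\draw (\a,0) to[out=-90,in=-90,looseness=1.4] (\b,0);}
\foreach \a in {#4} {\draw (\a,0)--(\a,-1.6);}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=10mm}

\begin{document}

\title{Minimal presentations for Temperley-Lieb monoids and their ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a presentation for every ideal of the Temperley-Lieb monoid $\TL_n$, and show that no presentation has fewer generators or fewer relations. For $\TL_n$ itself the least number of relations, over all generating sets, is $\binom n2$. In particular, the classical presentation is not minimal for $n\geq3$.
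\end{abstract}

\section{Introduction}

The Temperley-Lieb algebras arose in statistical mechanics \cite{TL}, and became central to knot theory through the work of Jones and Kauffman \cite{Jones,Kauffman}. They have a basis of planar tangles, and these tangles form a finite monoid $\TL_n$, also known as the Jones monoid. The classical presentation for $\TL_n$ (Theorem \ref{t:classical} below) has $n-1$ generators and $\binom n2+n-2$ relations. A complete proof is due to Borisavljevi\'c, Do\v sen and Petri\'c \cite{BDP}. East \cite{East} gave a simpler one, by way of a second presentation with $2n-2$ generators, and a presentation in terms of all the projections of $\TL_n$ follows from \cite[Theorem 9.1]{EGMR}.

The classical presentation also defines the largest proper ideal of $\TL_n$, and the smallest ideal is a rectangular band. Less is known about the ideals in between. East and Gray \cite{EG} found their minimal generating sets, but we know of no previous study of their defining relations. Nor does the least number of relations appear to be known for $\TL_n$ itself. The corresponding question for transformation monoids has been answered, relative to the symmetric group, by Aird, Mitchell and Whyte \cite{AMW}. For ideals of transformation monoids, Ru\v skuc and Yayi \cite{RY} have determined how low the ranks of the relations must go.

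The purpose of this article is to give an optimal presentation for every ideal of $\TL_n$. Let $I_r$ be the proper ideal of tangles of rank at most $r$, and suppose it has $N$ projections and $F$ idempotents of rank $r$. We prove that the least number of relations in a presentation for $I_r$ is exactly
\[
\frac{N^2+F}2-N+1.
\]
One explicit presentation attains this number, and also minimises the number of generators, the number of relations of each rank, and the difference between the numbers of relations and generators (Theorems~\ref{t:pres} and~\ref{t:lower}). For $\TL_n$ the answer is $\binom n2$ (Theorem \ref{t:monoid}), and we obtain presentations of the same sizes for the algebra and for the ideals spanned by the $I_r$ (Theorem \ref{t:algebra}).

The lower bound, proved in Section \ref{s:lower}, rests on the fact that each of the $N^2-F$ ways for a product of two projections to drop in rank must occur on one side of some relation. The main difficulty is to attain it. Every relation of rank less than $r$ must then deal with two such products at once, and there is no room for any further relations. We treat words of rank $r$ in Section \ref{s:top}, construct a copy of $\TL_r$ in the presented semigroup in Section \ref{s:copy}, and show in Section~\ref{s:pres} that this copy controls all products.

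Several ingredients have precedents. We use the classical presentation, in degrees $r$ and $r+2$. For $r\leq1$ our count recovers the efficiency of square rectangular bands, proved by Ay\i k, Campbell, O'Connor and Ru\v skuc \cite{ACOR}. The quantity $F-2N+1$ in Lemma \ref{l:lower1} is the cycle rank of the Graham--Houghton graph studied in \cite{EG}. The invariant in Lemma \ref{l:lower2} is essentially the one applied to Cayley table presentations in \cite[Section 4]{RY}; here we use it to count relations in an arbitrary presentation. Absorbing an idempotent relation into another relation, as in (R3) below, is a familiar device; see for example \cite{AMW}.

\section{Preliminaries and statement of the main results}

\subsection{Temperley-Lieb monoids and algebras}

For $s,t\geq0$ of equal parity, let $\TL(s,t)$ be the set of planar tangles with $s$ upper and $t$ lower points, that is, non-crossing perfect matchings of these points. A string joining the two rows is a \emph{transversal}, and any other string is an upper or lower \emph{arc}. The \emph{rank} of a tangle is its number of transversals. The product $\al\be$ is obtained by placing $\al$ above $\be$ and deleting closed loops, whose number we denote by $\loops(\al,\be)$. Reflection in a horizontal line gives an involution $\al\mapsto\al^\da$, with $(\al\be)^\da=\be^\da\al^\da$ and $\al\al^\da\al=\al$.

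The \emph{Temperley-Lieb monoid} is $\TL_n=\TL(n,n)$. Its only element of rank $n$ is the identity, and its ideals are the sets $I_r=\{\al:\rank(\al)\leq r\}$ with $r\equiv n\pmod 2$; see \cite[Section 9]{EG}. Throughout the article we fix $n\geq2$ and such an $r$ with $0\leq r\leq n-2$, and we put $k=(n-r)/2$.

Let $u_i\in\TL(t,t-2)$ be the tangle whose only arc is the upper arc $\{i,i+1\}$, and put $\ol e_i=u_iu_i^\da$. The value of $t$ will always be determined by the context. We have
\begin{equation}\label{e:u}
u_i^\da u_j=\id\ \text{ if }|i-j|\leq1,\qquad u_i^\da u_{i+2}=u_{i+2}^\da u_i=\ol e_i,\qquad u_i\ol e_i=u_{i+2}\ol e_i.
\end{equation}

For a commutative ring $\Bbbk$ and $\de\in\Bbbk$, the \emph{Temperley-Lieb algebra} $\TL_n(\Bbbk,\de)$ is the free $\Bbbk$-module on $\TL_n$, with product $\al\star\be=\de^{\loops(\al,\be)}\al\be$.

\subsection{Presentations}

A semigroup has presentation $\pres Y\Theta$ \emph{via} $\psi$ if $\psi$ is a morphism onto it from the free semigroup $Y^+$, whose kernel is the congruence generated by $\Theta\sub Y^+\times Y^+$. Monoid and algebra presentations are defined in the same way. All presentations will be finite. We write $\ol w=w\psi$ for the \emph{value} of a word $w$. The \emph{rank} of a word is the rank of its value, and the rank of a relation is that of either side.

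\begin{thm}[\cite{BDP,East}]\label{t:classical}
The monoid $\TL_t$ has the following presentation via $e_i\mapsto\ol e_i$, with generators $e_1,\ldots,e_{t-1}$:
\[
\textup{(E1)}\ \ e_i^2=e_i,\qquad \textup{(E2)}\ \ e_ie_j=e_je_i\ \text{ if }|i-j|>1,\qquad \textup{(E3)}\ \ e_ie_je_i=e_i\ \text{ if }|i-j|=1.
\]
\end{thm}

No relation here has an empty side, so for $t\geq2$ this is also a semigroup presentation for $\TL_t\sm\{\id\}$.

\subsection{Half-diagrams and pairs}\label{ss:half}

A \emph{half-diagram} is a tangle with no lower arcs, and $H(t,s)$ is the set of half-diagrams in $\TL(t,s)$. We identify a half-diagram $p$ with its set of arcs, and write $\supp(p)$ for the set of their endpoints. Every point enclosed by an arc of $p$ lies in $\supp(p)$. The arc $\{i,i+1\}$ is said to be \emph{small}, and to be \emph{at} $i$. Two elements $p,q\in H(t,s)$ are \emph{friendly} if $p^\da q=\id$ (cf.~\cite{EGMR}); this relation is reflexive and symmetric. The following facts are immediate from the pictures.
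\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=12mm]
\item Every arc is small or encloses a small arc. A half-diagram $p$ has a small arc at $i$ if and only if $p=u_i\wt p$ for a half-diagram $\wt p$.
\item A tangle $\al$ of rank $s$ factorises uniquely as $\al=\al_+\al_-^\da$, where $\al_+$ and $\al_-$ are half-diagrams of rank $s$.
\item A subset of a half-diagram $p$ is a half-diagram if and only if it is \emph{closed}, meaning that it contains every arc of $p$ enclosed by one of its members. For half-diagrams $x$ and $p$ on the same upper points, $x\sub p$ if and only if $p=x\ga$ for a half-diagram $\ga$.
\item The half-diagrams $u_{l-1}q$ and $u_lq$ are friendly. Either they have the same support, or they differ only in the arcs $\{l-1,l\}$ and $\{l,l+1\}$.
\end{enumerate}

Put $H=H(n,r)$. The tangles of rank $r$ in $\TL_n$ are the $xy^\da$ with $x,y\in H$. Such a tangle is idempotent when $x$ and $y$ are friendly, and is a \emph{projection} when $x=y$. By (H2) and (H3), each element of $\TL(n,r)$ has the form $x\al$, and each element of $I_r$ the form $x\al y^\da$, with $x,y\in H$ and $\al\in\TL_r$. We write
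\[
N=|H|=\frac{r+1}{n+1}\binom{n+1}k,\qquad N_s=\big|\{(x,y)\in H\times H:\rank(x^\da y)=s\}\big|,\qquad F=N_r.
\]
So $F$ is the number of idempotents of rank $r$; for their enumeration see \cite{DEE}. We say $(x,y)\in H\times H$ has \emph{defect} $d$ if $\rank(x^\da y)=r-2d$. Each upper arc of $x^\da y$ runs through an arc of $y$, so $d\leq k$.

Next we make each $H(n,t)$ into a rooted tree. The root has arcs $\{1,2\},\{3,4\},\ldots,\{n-t-1,n-t\}$. For any other $p$, take $j\geq0$ maximal such that $p$ contains $\{1,2\},\ldots,\{2j-1,2j\}$, and let $l$ be least such that $l>2j$ and $p$ has a small arc at $l$. Then $l\geq2j+2$. Writing $p=u_l\wt p$, we define the \emph{parent} of $p$ to be $\wh p=u_{l-1}\wt p$, which is friendly with $p$. Passing to the parent either increases $j$, or preserves $j$ and decreases $l$, so we do obtain a tree. The root of $H$ is denoted by $o$.

Two kinds of unfriendly pair play a special role; see Figure \ref{f:pairs}. First, distinct $x,y\in H$ are \emph{separated} if any arc of $x$ and any arc of $y$ are equal or disjoint. In this case $m=x\cap y$ is closed, and
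\begin{equation}\label{e:sep}
x=mc\quad\text{and}\quad y=mc',\qquad\text{where $c,c'\in H(r+2d,r)$ have disjoint supports}
\end{equation}
and $d=|x\sm y|$. The upper arcs of $x^\da y=c^\da c'$ come from the arcs of $c'$, and its lower arcs from those of $c$. Thus, the pair has defect $d$. Moreover $p=x\cup y$ is a half-diagram, and
\begin{equation}\label{e:comm}
xx^\da\cdot yy^\da=pp^\da=yy^\da\cdot xx^\da.
\end{equation}

\begin{lemma}\label{l:sep}
If $\al\in\TL_r$ has rank $r-2d$, where $1\leq d\leq k$, then $\al=a^\da b$ for some separated $a,b\in H$.
\end{lemma}

\begin{proof}
Put $s=r-2d$. Build an element of $H(r+2d,s)$ by drawing $s$ transversals, and placing in each of the $s+1$ resulting gaps the arcs of $\al_+$ from the corresponding gap, followed by those of $\al_-$. Let $c'$ consist of the arcs taken from $\al_+$, and $c$ of those taken from $\al_-$. Then $c^\da c'=\al$, and we take $a=mc$ and $b=mc'$ for any $m\in H(n,r+2d)$.
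\end{proof}

Second, a \emph{linking pair} is a set $\{\wh mu_i,\,mu_{i+2}\}$, where $m\in H(n,r+2)$ is not the root, and $1\leq i\leq r-1$.

\begin{lemma}\label{l:link}
A linking pair has defect $1$, is not separated, and determines $m$ and $i$.
\end{lemma}

\begin{proof}
Write $m=u_l\wt m$ and $\wh m=u_{l-1}\wt m$, and let $x=\wh mu_i$ and $y=mu_{i+2}$. By \eqref{e:u} we have $x^\da y=y^\da x=\ol e_i$, so the pair has defect $1$ and determines $i$. It is not separated, as $\{l-1,l\}\in x$ and $\{l,l+1\}\in y$.

Let $\sigma(p)$ be the sum of the elements of $\supp(p)$. By (H4) we have $\sigma(x)\leq\sigma(mu_i)<\sigma(y)$, so the pair determines which of its members is $x$. We claim that $l$ is the least $j$ with $\{j-1,j\}\in x$ and $\{j,j+1\}\in y$. A smaller such $j$ would satisfy $j\leq l-2$, since $\{l,l+1\}\in y$. Then $\{j-1,j\}\in\wt mu_i$ and $\{j,j+1\}\in\wt mu_{i+2}$, which is impossible because the arcs of these two half-diagrams are equal or disjoint. So the pair determines $l$, hence $\wt m=(u_{l-1}^\da x)\cap(u_l^\da y)$, and hence $m$.
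\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.5]
\pair{1/2,3/4}{5,6}{1/2,5/6}{3,4}
\begin{scope}[shift={(9,0)}]\pair{1/2,3/4}{5,6}{2/3,5/6}{1,4}\end{scope}
\begin{scope}[shift={(18,0)}]\pair{1/4,2/3}{5,6}{1/2,5/6}{3,4}\end{scope}
\end{tikzpicture}
\caption{The product $x^\da y$ for a separated pair (left), a linking pair (middle) and an unfriendly pair of neither kind (right), with $n=6$ and $r=2$.}
\label{f:pairs}
\end{center}
\end{figure}

\subsection{Statement of the main results}

Define an alphabet $X=\{e_x:x\in H\}$, and a morphism
\[
\phi:X^+\to I_r:e_x\mapsto xx^\da.
\]
For $x,y\in H$, let $x=z_0,z_1,\ldots,z_t=y$ be the path from $x$ to $y$ in the tree $H$, and put $W(x,y)=e_{z_0}e_{z_1}\cdots e_{z_t}$. Adjacent vertices are friendly, so this word has value $xy^\da$.

Let $\Omega$ consist of the following relations. The first four families have rank $r$:
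\begin{align}
e_o^2&=e_o,\tag{R1}\\
e_{\wh x}e_xe_{\wh x}&=e_{\wh x}&&\text{for $x\neq o$,}\tag{R2}\\
e_xe_{\wh x}e_x^2&=e_x&&\text{for $x\neq o$,}\tag{R3}\\
e_xe_y&=W(x,y)&&\text{for $(x,y)$ friendly, distinct and not adjacent in the tree.}\tag{R4}
\end{align}
There is then exactly one relation for each \emph{unordered} unfriendly pair $\{x,y\}$:
\begin{align}
e_xe_y&=e_ye_x&&\text{if the pair is separated,}\tag{R5}\\
e_xe_y&=e_{\wh mu_{i+2}}\,e_ye_x\,e_{mu_i}&&\text{if it is linking, with $x=\wh mu_i$, $y=mu_{i+2}$,}\tag{R6}\\
W(a,x)W(y,b)&=W(b,y)W(x,a)&&\text{otherwise.}\tag{R7}
\end{align}
In (R7) we order the pair arbitrarily, and use Lemma \ref{l:sep} to fix separated $a,b\in H$ with $a^\da b=x^\da y$.

Families (R1)--(R4) contain $1+2(N-1)+(F-N-2(N-1))=F-N+1$ relations. The relation attached to $\{x,y\}$ has the same rank as $x^\da y$, so there are $N_s/2$ relations of each rank $s<r$. In total,
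\[
|\Omega|=(F-N+1)+\frac{N^2-F}2=\frac{N^2+F}2-N+1.
\]

\begin{thm}\label{t:pres}
The ideal $I_r$ has presentation $\pres X\Omega$ via $\phi$.
\end{thm}

\begin{thm}\label{t:lower}
Let $\pres Y\Theta$ be any semigroup presentation for $I_r$. Then
\begin{enumerate}
\item $|Y|\geq N$,
\item $\Theta$ has at least $F-N+1$ relations of rank $r$, and at least $N_s/2$ of each rank $s<r$,
\item $|\Theta|-|Y|\geq\frac12(N^2+F)-2N+1$.
\end{enumerate}
All of these bounds are attained by $\pres X\Omega$. In particular, the least number of relations in a presentation for $I_r$ is $\frac12(N^2+F)-N+1$.
\end{thm}

Part (i) is known \cite{EG}, and is included for completeness. As an example, the ideal $I_2$ of $\TL_6$ has $N=9$ and $F=57$, and so needs exactly $61$ relations.

The \emph{relational depth} of $I_r$ \cite{RY} is the least $D$ such that some presentation has all its relations in the top $D$ ranks $r,r-2,\ldots,r-2D+2$. By Lemma \ref{l:sep}, the defects that occur are $0,1,\ldots,\min(k,\lfloor r/2\rfloor)$. The two theorems therefore give:

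\begin{cor}
The relational depth of $I_r$ is $1+\min(k,\lfloor r/2\rfloor)$. \qed
\end{cor}

When $r=n-2$ we have $H=\{u_1,\ldots,u_{n-1}\}$, $o=u_1$ and $\wh{u_{i+1}}=u_i$, and families (R4), (R6) and (R7) are empty. This leads to the following.

\begin{thm}\label{t:monoid}
The monoid $\TL_n$ has a presentation with generators $e_1,\ldots,e_{n-1}$ and the $\binom n2$ relations
\[
e_1^2=e_1,\qquad e_ie_{i+1}e_i=e_i,\qquad e_{i+1}e_ie_{i+1}^2=e_{i+1},\qquad e_ie_j=e_je_i\ \text{ if }j\geq i+2.
\]
Every monoid presentation $\pres Y\Theta$ for $\TL_n$ satisfies $|Y|\geq n-1$ and $|\Theta|-|Y|\geq\binom{n-1}2$, and hence $|\Theta|\geq\binom n2$.
\end{thm}

Finally we pass to algebras. For $w\in X^+$, let $\loops(w)$ be the number of loops deleted in computing~$\ol w$. Part (ii) below uses the rescaling method of \cite[Section 6]{East2011}.

\begin{thm}\label{t:algebra}
Let $\Bbbk$ be a commutative ring, and let $\de\in\Bbbk$.
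\begin{enumerate}
\item The algebra $\TL_n(\Bbbk,\de)$ has a presentation with generators $e_1,\ldots,e_{n-1}$ and the $\binom n2$ relations
\begin{gather*}
e_1^2=\de e_1,\qquad e_ie_{i+1}e_i=e_i,\qquad e_{i+1}e_ie_{i+1}(e_{i+1}+1-\de)=e_{i+1},\\
e_ie_j=e_je_i\ \text{ if }j\geq i+2.
\end{gather*}
\item If $\de$ is a unit, then the ideal spanned by $I_r$ is presented, as a non-unital algebra, by the generators $X$ and the relations $\de^{\loops(w')}w=\de^{\loops(w)}w'$ for $(w,w')\in\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof, assuming Theorem \ref{t:pres}]
(i) By \cite{BDP}, the monoid of tangles with loops counted is presented by the $e_i$ and a central generator $c$, subject to $e_i^2=ce_i$, (E2) and (E3). So $\TL_n(\Bbbk,\de)$ is presented by $e_i^2=\de e_i$, (E2) and (E3), and these imply the stated relations. Conversely, put $e=e_i$, $f=e_{i+1}$ and $g=f+1-\de$. From $efe=e$ and $fefg=f$ we get $fef=fe\cdot fefg=fefg=f$. Then $fg=f$, which says $f^2=\de f$.

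(ii) The relations hold in the ideal. By Theorem \ref{t:pres}, they make any two words with the same value unit multiples of each other. The presented algebra is therefore spanned by one word for each element of $I_r$, and these words map to a basis of the ideal.
\end{proof}

\begin{rem}
Our lower bounds concern semigroup and monoid presentations. Algebra presentations may use linear combinations, and we do not claim that those in Theorem \ref{t:algebra} are minimal.
\end{rem}

\section{Words of rank $r$}\label{s:top}

This section and the next two contain the proof of Theorem \ref{t:pres}. We write $\sim$ for the congruence on $X^+$ generated by $\Omega$.

\begin{lemma}\label{l:onto}
The morphism $\phi$ is surjective, and ${\sim}\sub\ker(\phi)$.
\end{lemma}

\begin{proof}
Each $xy^\da$ is the value of $W(x,y)$. Fix $m\in H(n,r+2)$ and put $x_i=mu_i$. By Theorem~\ref{t:classical} and \eqref{e:u}, any $\al\in\TL_r$ is a possibly empty product of tangles $\ol e_i=x_i^\da x_{i+2}$. Regrouping the factors, we see that $x\al y^\da$ is a product of tangles of rank $r$. So $\phi$ is surjective.

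Relations (R1)--(R4) hold by the definition of friendliness, and (R5) holds by \eqref{e:comm}. Since $\wh m^\da m=\id$, both sides of (R6) have value $\wh m\,\ol e_i\ol e_{i+2}\,m^\da$. The sides of (R7) have values $aa^\da bb^\da$ and $bb^\da aa^\da$, which are equal by \eqref{e:comm}.
\end{proof}

\begin{lemma}\label{l:top}
Any two words over $X$ with the same value of rank $r$ are $\sim$-equivalent.
\end{lemma}

\begin{proof}
For $x\neq o$, relations (R2) and (R3) give
\[
e_xe_{\wh x}e_x\sim e_xe_{\wh x}\cdot e_xe_{\wh x}e_x^2\sim e_xe_{\wh x}e_x^2\sim e_x,\qquad\text{and then}\qquad e_x^2\sim e_xe_{\wh x}e_x^2\sim e_x.
\]
So every letter is idempotent, and $e_xe_ye_x\sim e_x$ whenever $x$ and $y$ are adjacent in the tree.

The word $w=e_{x_1}\cdots e_{x_t}$ has value $x_1(x_1^\da x_2)\cdots(x_{t-1}^\da x_t)x_t^\da$. If this has rank $r$, then consecutive subscripts are friendly, and the value is $x_1x_t^\da$. Using (R4), we may assume that consecutive subscripts are equal or adjacent. Removing repetitions and backtracks then gives $w\sim W(x_1,x_t)$.
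\end{proof}

From now on we work in $S=X^+/{\sim}$, writing words for their classes. Let $M=e_oSe_o$. This is a monoid, whose identity $e_o$ we denote by $1$. For $x,y\in H$, define
\[
\lam_x=W(x,o),\qquad\rho_x=W(o,x),\qquad[x,y]=\rho_x\lam_y\in M.
\]
By Lemma \ref{l:top} we have $\lam_x1=\lam_x$ and $1\rho_x=\rho_x$, as well as
\begin{equation}\label{e:lr}
\lam_x\rho_y=W(x,y),\qquad\lam_x\rho_x=e_x,\qquad[x,y]=1\ \text{ if $x$ and $y$ are friendly.}
\end{equation}
In particular, a factor $\lam_x$ on the left of an element of $M$ can be cancelled by multiplying by $\rho_x$, and dually.

\section{A copy of $\TL_r$}\label{s:copy}

We now construct a morphism $\ka:\TL_r\to M$. Each $m\in H(n,r+2)$ provides a candidate, and the role of (R6) is to make the candidates agree.

\begin{lemma}\label{l:local}
Let $m\in H(n,r+2)$, and put $x_i=mu_i$ for $1\leq i\leq r+1$. There is a monoid morphism $\ka_m:\TL_r\to M$ such that
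\begin{enumerate}
\item $[x_i,x_j]=\ka_m(u_i^\da u_j)$ for all $i,j$,
\item if $\al,\be\in\TL_r$ and $u_i\al=u_j\be$, then $\lam_{x_i}\ka_m(\al)=\lam_{x_j}\ka_m(\be)$ and $\ka_m(\al^\da)\rho_{x_i}=\ka_m(\be^\da)\rho_{x_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $e_{x_1},\ldots,e_{x_{r+1}}$ satisfy (E1) and (E3) by Lemma \ref{l:top}, and (E2) by (R5). So Theorem \ref{t:classical} gives a morphism $\theta:\TL_{r+2}\sm\{\id\}\to S$ with $\theta(\ol e_i)=e_{x_i}$. Since $\theta(\ga)$ has value $m\ga m^\da$, Lemma \ref{l:top} gives $\theta(u_iu_j^\da)=\lam_{x_i}\rho_{x_j}$. Define
\[
\ka_m(\al)=\rho_{x_1}\theta(u_1\al u_1^\da)\lam_{x_1}.
\]
This is a monoid morphism, as $\lam_{x_1}\rho_{x_1}=\theta(u_1u_1^\da)$ and $\rho_{x_1}\lam_{x_1}=1$. For any $i,j$ we have
\[
\theta(u_i\al u_j^\da)=\theta(u_iu_1^\da)\,\theta(u_1\al u_1^\da)\,\theta(u_1u_j^\da)=\lam_{x_i}\ka_m(\al)\rho_{x_j}.
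\]
For $\al=u_i^\da u_j$, the left side is $e_{x_i}e_{x_j}=\lam_{x_i}[x_i,x_j]\rho_{x_j}$, and cancelling gives (i). The same formula gives $\lam_{x_i}\ka_m(\al)=\theta(u_i\al u_1^\da)\lam_{x_1}$ and $\ka_m(\al^\da)\rho_{x_i}=\rho_{x_1}\theta(u_1\al^\da u_i^\da)$. Both depend only on $u_i\al$, which proves (ii).
\end{proof}

\begin{lemma}\label{l:agree}
The morphism $\ka=\ka_m$ does not depend on $m$. Moreover, $[x,y]=\ka(x^\da y)$ whenever $\{x,y\}$ is a linking pair, or a separated pair of defect $1$.
\end{lemma}

\begin{proof}
Let $m$ be different from the root, and put $x_j=mu_j$ and $y_j=\wh mu_j$. Note that $[y_j,x_l]=1$ if $|j-l|\leq1$. Fix $1\leq i\leq r-1$, and write
\[
g=\ka_m(\ol e_i)=[x_i,x_{i+2}],\qquad g'=\ka_{\wh m}(\ol e_i)=[y_i,y_{i+2}],\qquad h=[y_i,x_{i+2}],\qquad h'=[x_{i+2},y_i].
\]
Since $u_i\ol e_i=u_{i+2}\ol e_i$, Lemma \ref{l:local}(ii) gives
\[
hg=\rho_{y_i}\lam_{x_{i+2}}g=\rho_{y_i}\lam_{x_i}g=g\qquad\text{and}\qquad g'h=g'\rho_{y_i}\lam_{x_{i+2}}=g'\rho_{y_{i+2}}\lam_{x_{i+2}}=g'.
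\]
By \eqref{e:lr}, relation (R6) reads $\lam_{y_i}h\rho_{x_{i+2}}=\lam_{y_{i+2}}h'\rho_{x_i}$. Multiply this by $\rho_{y_j}$ on the left and by $\lam_{x_l}$ on the right. The choices $(j,l)=(i+1,i+1)$, $(i,i+1)$ and $(i+1,i+2)$ give
\[
h=h',\qquad h=g'h',\qquad h=h'g,
\]
respectively. Hence $g=h=h'=g'$. As the $\ol e_i$ generate $\TL_r$, it follows that $\ka_m=\ka_{\wh m}$. Since $H(n,r+2)$ is a tree, all the $\ka_m$ coincide. We have also proved the claim about linking pairs. A separated pair of defect $1$ has the form $\{mu_i,mu_j\}$, and is covered by Lemma \ref{l:local}(i).
\end{proof}

\begin{lemma}\label{l:balance}
If $x\al=y\be$, where $x,y\in H$ and $\al,\be\in\TL_r$, then $\lam_x\ka(\al)=\lam_y\ka(\be)$ and $\ka(\al^\da)\rho_x=\ka(\be^\da)\rho_y$.
\end{lemma}

\begin{proof}
We use induction on $|x\sm y|$. If $x=y$, then multiplying by $x^\da$ gives $\al=\be$. Otherwise, note that $x$ and $y$ are closed subsets of $p=(x\al)_+$. Choose an arc $A$ that is outermost in $x\sm y$, and an arc $B$ that is innermost in $y\sm x$. No arc of $y$ encloses $A$, so $m=x\sm\{A\}$ is closed. Every arc enclosed by $B$ lies in $x\cap y$, so $z=m\cup\{B\}$ is closed as well.

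By (H3) we have $x=mu_i$ and $z=mu_j$ for some $i,j$, and $x\al=z\ga$ for some $\ga\in\TL_r$. Multiplying by $m^\da$ gives $u_i\al=u_j\ga$. Now Lemma \ref{l:local}(ii) applies to $x\al=z\ga$, and the inductive hypothesis applies to $z\ga=y\be$.
\end{proof}

We may therefore define, for any $p=x\al\in\TL(n,r)$,
\[
\lam_p=\lam_x\ka(\al)\qquad\text{and}\qquad\rho_p=\ka(\al^\da)\rho_x.
\]
Then $\lam_{p\be}=\lam_p\ka(\be)$ and $\rho_{p\be}=\ka(\be^\da)\rho_p$ for all $\be\in\TL_r$. For each $s\leq r$ of the same parity as $r$, we also fix some $\nu_s\in H(r,s)$. Note that $\nu_r=\id$, and $\nu_s^\da\nu_s=\id$ for all $s$.

\begin{cor}\label{c:nf}
For $x,y\in H$ and $\al\in\TL_r$, the element $\lam_x\ka(\al)\rho_y$ depends only on the tangle $\ga=x\al y^\da$.
\end{cor}

\begin{proof}
Let $s=\rank(\al)=\rank(\ga)$. We have $\ga_+=x\al_+$, $\ga_-=y\al_-$ and $\al=(\al_+\nu_s^\da)(\al_-\nu_s^\da)^\da$. So the element is $\lam_{\ga_+\nu_s^\da}\,\rho_{\ga_-\nu_s^\da}$.
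\end{proof}

\section{Presentation for $I_r$}\label{s:pres}

Our remaining task is to show that $[x,y]=\ka(x^\da y)$ for all $x,y\in H$. It helps to consider this property for tangles with fewer lower points as well. For $p,q\in\TL(n,s)$ with $s\leq r$, we say $(p,q)$ is \emph{resolved} if
\[
\rho_{p\nu_s^\da}\,\lam_{q\nu_s^\da}=\ka(\nu_sp^\da q\nu_s^\da).
\]
For $x,y\in H$, this says that $[x,y]=\ka(x^\da y)$.

\begin{lemma}\label{l:transfer}
\begin{enumerate}
\item If $p,q\in\TL(n,s)$ and $(p,q)$ is resolved, then so is $(p\be,q\ga)$ for any $\be,\ga\in\TL(s,t)$ with $t\leq r$.
\item Let $x,y\in H$, let $\al=x^\da y$ have rank $s$, and suppose $[x,y]\in\ka(\al)M\ka(\al)$. If $(x\be,y\ga)$ is resolved for some $\be,\ga\in\TL(r,s)$ with $\be^\da\al\ga=\id$, then $(x,y)$ is resolved.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiply the defining equation by $\ka(\nu_t\be^\da\nu_s^\da)$ on the left and $\ka(\nu_s\ga\nu_t^\da)$ on the right.

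(ii) The tangles $\be^\da\al_+$ and $\al_-^\da\ga$ lie in $\TL_s$ and have product $\id$, so both equal $\id$. Put
\[
\be_1=\be\nu_s^\da,\qquad\ga_1=\ga\nu_s^\da,\qquad\xi=\al_+\nu_s^\da,\qquad\zeta=\nu_s\al_-^\da.
\]
Then $\xi\be_1^\da\al=\al=\al\ga_1\zeta$. Since $[x,y]\in\ka(\al)M\ka(\al)$, it follows that
\[
[x,y]=\ka(\xi\be_1^\da)[x,y]\ka(\ga_1\zeta)=\ka(\xi)\rho_{x\be_1}\lam_{y\ga_1}\ka(\zeta)=\ka(\xi\be_1^\da\al\ga_1\zeta)=\ka(\al).\qedhere
\]
\end{proof}

We argue by induction on the defect. For the next three lemmas, we fix $1\leq d\leq\min(k,\lfloor r/2\rfloor)$ and assume that
\begin{equation}\label{e:IH}
\text{every pair in $H\times H$ of defect less than $d$ is resolved.}
\end{equation}

\begin{lemma}\label{l:sepres}
Every separated pair $(x,y)$ of defect $d$ is resolved.
\end{lemma}

\begin{proof}
By Lemma \ref{l:agree} we may assume that $d\geq2$. Relation (R5) reads
\begin{equation}\label{e:R5}
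\lam_x[x,y]\rho_y=\lam_y[y,x]\rho_x.
\end{equation}
By \eqref{e:comm} and Corollary \ref{c:nf}, we also have $\lam_x\ka(x^\da y)\rho_y=\lam_y\ka(y^\da x)\rho_x$. So $(x,y)$ is resolved if and only if $(y,x)$ is, and we are free to interchange $x$ and $y$.

Write $x=mc$ and $y=mc'$ as in \eqref{e:sep}. We will twice use the following observation.
\begin{itemize}
\item[$(*)$] If $p,q\in H(r+2d,r)$ have small arcs at positions differing by at most $1$, then $(mp,mq)$ is resolved.
\end{itemize}
Indeed, (H1) and \eqref{e:u} give $p^\da q=\wt p^{\,\da}\wt q$, where $\wt q$ has only $d-1$ arcs, so \eqref{e:IH} applies.

Choose small arcs of $c$ at $i$ and of $c'$ at $j$, with $\mu=|i-j|$ as small as possible. Then $\mu\geq2$, and we use induction on $\mu$. Let $i_1$ be whichever of $i\pm1$ is closer to $j$. Write $c=u_i\wt c$, and put
\[
c_1=u_{i_1}\wt c\qquad\text{and}\qquad z=mc_1,
\]
so that $z$ is friendly with $x$. We claim that, after interchanging $x$ and $y$ if necessary,
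\begin{enumerate}[label=\textup{(\alph*)}]
\item $(z,y)$ is resolved, and
\item $c_1$ has a small arc $A$ that is disjoint from $\supp(c')$, and whose position differs by at most $1$ from that of a small arc of $c$.
\end{enumerate}

First suppose $\mu=2$. Then (a) follows from $(*)$. The point of $\{i_1,i_1+1\}$ outside $\{i,i+1\}$ lies in $\supp(c')$, and so not in $\supp(c)$. Thus, no arc of $c$ encloses $\{i,i+1\}$, and by (H4) all other arcs of $c$ belong to $c_1$. Since $d\geq2$, one of these other arcs is small, and we take it as $A$.

Now suppose $\mu\geq3$. We first arrange that $\{i_1,i_1+1\}$ is disjoint from $\supp(c')$. Say $i<j$, the other case being its mirror image. If the condition fails, then $i+2\in\supp(c')$. As $i+1\notin\supp(c')$, the point $i+2$ is the left endpoint of an arc of $c'$. This arc is or encloses a small arc, whose position is at least $j$ by the minimality of $\mu$. So $j-1\in\supp(c')$, whence $\{j-1,j\}$ is disjoint from $\supp(c)$, and the condition holds once $x$ and $y$ are interchanged. With this arranged, $A=\{i_1,i_1+1\}$ satisfies (b). By (H4), $c_1$ and $c'$ have disjoint supports, so $(z,y)$ is separated of defect $d$, with a smaller value of $\mu$. This gives (a), and proves the claim.

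By (b) we have $c'\cup\{A\}=c'u_l$ for some $l$. The tangle $\ga=z^\da y=c_1^\da c'$ then has the lower arc $\{l,l+1\}$, so $\ga=\ga u_lu_l^\da$. Let $c_2$ be obtained from $c'\cup\{A\}$ by deleting an outermost arc of $c'$, and put $y_2=mc_2\in H$. Since $A\in c_2$, the pair $(y_2,x)$ is resolved, by (b) and $(*)$. Since $y_2\sub yu_l$, we have $y\ga^\da=yu_lu_l^\da\ga^\da=y_2\eta$ for some $\eta\in\TL_r$. So by Lemma \ref{l:balance},
\[
\ka(\ga)[y,x]=\ka(\eta^\da)[y_2,x]=\ka(\eta^\da y_2^\da x)=\ka(\ga y^\da x).
\]
Now multiply \eqref{e:R5} on the left by $\rho_z$. Using $[z,x]=1$ and (a), we obtain
\[
[x,y]\rho_y=\ka(\ga)[y,x]\rho_x=\ka(\ga y^\da x)\rho_x.
\]
Multiplying \eqref{e:comm} on the left by $z^\da$ gives $(x^\da y)y^\da=(\ga y^\da x)x^\da$. By Lemma \ref{l:balance}, the last term above is therefore $\ka(x^\da y)\rho_y$, and we finish by cancelling $\rho_y$.
\end{proof}

\begin{lemma}\label{l:absorb}
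If $(x,y)\in H\times H$ has defect $d$, and $\al=x^\da y$, then $[x,y]\in\ka(\al)M\ka(\al)$.
\end{lemma}

\begin{proof}
For a resolved pair this follows from $\al=\al\al^\da\al$. That covers the separated and linking pairs, by Lemmas \ref{l:agree} and \ref{l:sepres}. For any other pair, ordered as in (R7), we have $\lam_a[x,y]\rho_b=\lam_b[y,x]\rho_a$. Hence
\[
[x,y]=[a,b]\,[y,x]\,[a,b]\qquad\text{and}\qquad[y,x]=[b,a]\,[x,y]\,[b,a].
\]
Lemma \ref{l:sepres} gives $[a,b]=\ka(\al)$ and $[b,a]=\ka(\al^\da)$, which proves the result for both orderings.
\end{proof}

The next lemma is where the topology of the strings is used.

\begin{lemma}\label{l:loops}
Every friendly pair $(p,q)$ from $H(n,s)$, where $s=r-2d$, is resolved.
\end{lemma}

\begin{proof}
We use descending induction on $\loops(p^\da,q)$, which is at most $n/2$. The picture of $p^\da q$ consists of $s$ transversals and some loops. Let $j$ be the least point of $\supp(p)\cup\supp(q)$. We assume that $j\in\supp(p)$, as the other case is symmetrical. The arc of $p$ with endpoint $j$ is outermost, so deleting it gives some $p_1\in H(n,s+2)$.

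Suppose first that $j$ lies on a loop. Then $j$ is also the endpoint of an outermost arc of $q$, and deleting this gives $q_1\in H(n,s+2)$. The two deletions cut the loop into two transversals, one of which passes straight through $j$. So $p_1^\da q_1=\id$. Choose $x,y\in H$ with $x\sub p_1$ and $y\sub q_1$. Then $\rank(x^\da y)\geq s+2$, so $(x,y)$ is resolved by \eqref{e:IH}, and $(p,q)$ is resolved by Lemma \ref{l:transfer}(i).

Suppose instead that $j$ lies on a transversal. Then $\loops(p_1^\da,q)=\loops(p^\da,q)$. The tangle $p_1^\da q\in\TL(s+2,s)$ has rank $s$, and so equals $u_l$ for some $l$. Put $p_2=p_1u_l$. Then $p_2^\da q=u_l^\da u_l=\id$, and this product creates one further loop. By induction, $(p_2,q)$ is resolved. Choose $x,y\in H$ with $x\sub p_1$ and $y\sub q$, noting that $\rank(x^\da y)\geq s$. If the inequality is strict, then $(x,y)$ is resolved by \eqref{e:IH}. If not, it is resolved by Lemmas \ref{l:absorb} and \ref{l:transfer}(ii), applied to $(p_2,q)=(x\be,y\ga)$. As $x\sub p$ and $y\sub q$, Lemma \ref{l:transfer}(i) again shows that $(p,q)$ is resolved.
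\end{proof}

\begin{prop}\label{p:all}
We have $[x,y]=\ka(x^\da y)$ for all $x,y\in H$.
\end{prop}

\begin{proof}
For defect $0$ this is \eqref{e:lr}. Let $(x,y)$ have defect $d\geq1$, assume \eqref{e:IH}, and put $\al=x^\da y$. Since $\al_+^\da\al\al_-=\id$, the pair $(x\al_+,y\al_-)$ is friendly, and so is resolved by Lemma \ref{l:loops}. Now apply Lemmas \ref{l:absorb} and \ref{l:transfer}(ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:pres}]
By Lemma \ref{l:onto}, it is enough to show that the class of a word $w=e_{x_1}\cdots e_{x_t}$ is determined by its value. Put $\al=(x_1^\da x_2)\cdots(x_{t-1}^\da x_t)\in\TL_r$, so that $\ol w=x_1\al x_t^\da$. By \eqref{e:lr} and Proposition \ref{p:all}, in $S$ we have
\[
w=\lam_{x_1}[x_1,x_2]\cdots[x_{t-1},x_t]\rho_{x_t}=\lam_{x_1}\ka(\al)\rho_{x_t}.
\]
This depends only on $\ol w$, by Corollary \ref{c:nf}.
\end{proof}

\section{Lower bounds}\label{s:lower}

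Let $\pres Y\Theta$ be any semigroup presentation for $I_r$. Write $Y_r$ for the set of letters of rank $r$, and $\Theta_s$ for the set of relations of rank $s$. For a word $w$ of rank $r$, we write $\ol w=w_+w_-^\da$ with $w_\pm\in H$.

The \emph{joints} of a word $a_1\cdots a_t$ over $Y_r$ are the pairs $((a_i)_-,(a_{i+1})_+)$ for $1\leq i<t$. A word over $Y$ has rank $r$ if and only if it lies in $Y_r^+$ and all its joints are friendly, in which case its value is $(a_1)_+(a_t)_-^\da$.

\begin{lemma}\label{l:lower1}
We have $|Y_r|\geq N$ and $|\Theta_r|\geq|Y_r|+F-2N+1$.
\end{lemma}

\begin{proof}
For each $x\in H$, the first letter $a$ of a word with value $xx^\da$ lies in $Y_r$ and has $a_+=x$. So $|Y_r|\geq N$.

Assign a rational weight to each letter of $Y_r$, and a rational weight $g(y,z)$ to each friendly pair $(y,z)$. The weight of a word of rank $r$ is the sum of the weights of its letters and joints. Let $V$ be the vector space of assignments for which the two sides of each relation in $\Theta_r$ have equal weight. Then $\dim V\geq|Y_r|+F-|\Theta_r|$.

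Fix an assignment in $V$. Two words with the same value of rank $r$ are connected by applications of relations from $\Theta_r$. Each application preserves the weight, since it does not change the joints at the ends of the replaced factor. So all words with value $xy^\da$ have a common weight $f(x,y)$. Concatenating words gives
\[
f(x,x')=f(x,y)+g(y,z)+f(z,x')\qquad\text{for all $x,x'\in H$ and all friendly $(y,z)$.}
\]
Taking $y=z=o$, we find that $g(o,o)=-f(o,o)$ and $f(x,x')=f(x,o)-f(o,o)+f(o,x')$. Thus, $f$ is determined by its $2N-1$ values $f(x,o)$ and $f(o,x')$. In turn, $f$ determines $g$ and the weights of the letters. So $\dim V\leq2N-1$, and the result follows.
\end{proof}

For an unfriendly pair $(x,y)$, we say a word has \emph{type} $(x,y)$ if it lies in $Y_r^+$ and has exactly one unfriendly joint, this joint being $(x,y)$. Equivalently, the word is $w_1w_2$, where $w_1$ and $w_2$ have rank~$r$, with $(w_1)_-=x$ and $(w_2)_+=y$. Such a word has the same rank as $x^\da y$, and no word has more than one type.

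\begin{lemma}\label{l:lower2}
For each unfriendly pair $(x,y)$, some relation in $\Theta$ has a side of type $(x,y)$.
\end{lemma}

\begin{proof}
Suppose not, and let $w_1w_2$ be a word of type $(x,y)$, factorised as above. Any factor meeting both $w_1$ and $w_2$ has type $(x,y)$, so a relation can only be applied inside $w_1$ or inside $w_2$. This does not change $\ol w_1$ or $\ol w_2$. Hence every word equivalent to $w_1w_2$ has type $(x,y)$.

Now take $\ol w_1=xx^\da$ and $\ol w_2=yy^\da$, and put $\al=x^\da y$. The word $(w_1w_2)^2$ has value $x\al\al^\da\al y^\da=x\al y^\da$, and so is equivalent to $w_1w_2$. But it has three unfriendly joints, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:lower}]
Parts (i) and (ii) follow from Lemmas \ref{l:lower1} and \ref{l:lower2}, since a relation has two sides.

For (iii), suppose some relation equates a letter $a\notin Y_r$ with a word not involving $a$. We may then eliminate $a$ and this relation without increasing $|\Theta|-|Y|$. So we assume that there is no such relation. By Lemma \ref{l:onto}, $I_r$ is generated by its elements of rank $r$, so each $a\in Y\sm Y_r$ is equivalent to a word over $Y_r$. Some relation must therefore equate $a$ with a different word. By assumption this word involves $a$, and so has length at least $2$.

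This gives $|Y|-|Y_r|$ distinct relations of rank less than $r$, none of whose sides has a type. Lemma \ref{l:lower2} gives at least $(N^2-F)/2$ further relations of rank less than $r$. Together with Lemma \ref{l:lower1}, we obtain
\[
|\Theta|\geq(|Y_r|+F-2N+1)+(|Y|-|Y_r|)+\frac{N^2-F}2=|Y|+\frac{N^2+F}2-2N+1.
\]
The bounds are attained by Theorem \ref{t:pres} and the count preceding it.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:monoid}]
Take $r=n-2$, so that $N=n-1$ and $F=3n-5$. The stated relations are those of $\Omega$, and there are $1+2(n-2)+\binom{n-2}2=\binom n2$ of them. By Theorem \ref{t:pres} they define the semigroup $I_{n-2}=\TL_n\sm\{\id\}$, and hence the monoid $\TL_n$.

Now let $\pres Y\Theta$ be any monoid presentation for $\TL_n$, and let $Y'$ and $\Theta'$ be the sets of letters and relations of rank $n$. A word has value $\id$ precisely when all its letters lie in $Y'$, so $\pres{Y'}{\Theta'}$ presents the trivial monoid. This forces $|\Theta'|\geq|Y'|$, for otherwise there would be a non-zero morphism from it to $(\mathbb Q,+)$. Erasing the letters of $Y'$ from the relations in $\Theta\sm\Theta'$ gives a presentation for $\TL_n$ in which no relation has an empty side, and so a semigroup presentation for $I_{n-2}$. Theorem \ref{t:lower} now gives $|Y|\geq n-1$ and
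\[
|\Theta|-|Y|\geq|\Theta\sm\Theta'|-|Y\sm Y'|\geq\frac{(n-1)^2+3n-5}2-2(n-1)+1=\binom{n-1}2.\qedhere
\]
\end{proof}

\end{document}
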